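# Yukawa hierarchies from scalar loops in a spontaneously broken $SU(3)_L\times SU(3)_R\times U(1)$ flavour symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We study whether the vacuum of a flavour-symmetric potential can give a 'Yukawa field' $Y$ three hierarchical eigenvalues without small or tuned parameters. For $SU(3)_L\times SU(3)_R$ we find an obstruction that holds for any scalar content: the classical ground state can have $y_1/y_2\le\delta$ only if the coefficient of $\det Y$ lies in a window whose width is proportional to $\delta$. We then show that a generation-blind $U(1)$ factor removes the obstruction. For $Y$ and seven scalar triplets, the most general renormalizable potential has an open region of parameters in which $\langle Y\rangle\propto{\rm diag}(0,0,1)$ at tree level, although no unbroken symmetry protects the zeros. Scalar self-interactions lift the second entry at one loop and the first at two loops. The result is $\langle Y\rangle\sim{\rm diag}(\epsilon^2,\epsilon,1)$, where $\epsilon$ is a loop factor. We compute the one-loop coefficient and prove that both coefficients are nonzero for generic parameters.

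## 1 Introduction

The masses of the up-type quarks nearly form a geometric sequence, with $m_u/m_c\approx2\times10^{-3}$ and $m_c/m_t\approx3\times10^{-3}$ at high scales [1]. The common ratio is about the size of a loop factor. If the Yukawa matrix is the vacuum expectation value (vev) of a scalar field $Y$, one may hope to derive this pattern from a potential that treats the three generations identically [2, 3].

The renormalizable $SU(3)_L\times SU(3)_R$ potential has a minimum of rank one, and Nardi suggested that loop corrections could fill in the two missing eigenvalues [3]. Espinosa, Fong and Nardi showed that this fails when $Y$ is the only scalar [4]. They concluded that the hierarchy has to be present at tree level. Two strategies have been pursued since then:

(i) One can add scalars that induce the small entries classically. The model of ref. [4] needs two cubic couplings of relative size $10^{-2}$. Fong and Nardi extended it to both types of quarks and fitted masses and mixings numerically with larger cubic couplings [5]. The usual expectation remains that, without tuning, each eigenvalue of a vev is either zero or of the order of the symmetry breaking scale (see e.g. [6]).

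(ii) One can build the Yukawa matrix from products of spurions whose components are not hierarchical [7, 8, 9]. The small numbers then come from the ratio of a vev to a messenger mass, or from high powers of moderate ratios of vevs.

We obtain two results. The first is an inequality showing that strategy (i) requires a small or tuned parameter whenever $\det Y$ is allowed, whatever scalars are added. The second is a renormalizable potential in which the three eigenvalues of $\langle Y\rangle$ first appear at zero, one and two loops, on an open set of parameters. The hierarchy therefore need not be present at tree level, and the proposal of ref. [3] can be realized.

We rely on some old ideas. A zeroth-order relation that holds for all values of the parameters receives calculable corrections [10]. This underlies the models in which fermion self-energies raise the rank of a mass matrix loop by loop [11]. Loop-induced vevs are also known [12], and were recently used to give both light generations a mass at one loop in a model with family-dependent charges [13]. Here the generations have identical quantum numbers, and the whole sequence arises within the vev of one multiplet. We are not aware of an earlier potential with this property.

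## 2 Symmetry, invariants, and the determinant term

### 2.1 The rank-one vacuum

We adopt the setting of ref. [4] and consider one type of fermion. Under $SU(3)_L\times SU(3)_R$ we have $\psi_L\sim(3,1)$, $\psi_R\sim(1,3)$ and $Y\sim(3,\bar3)$, and the Yukawa couplings come from the operator $\bar\psi_LY\psi_RH/\Lambda$. We denote the singular values of $Y$ by $y_1\le y_2\le y_3$. The invariants are
$$
T={\rm Tr}\,YY^\dagger,\qquad A=\tfrac12\left[T^2-{\rm Tr}(YY^\dagger)^2\right]=\sum_{i<j}y_i^2y_j^2,\qquad {\cal D}=\det Y ,\tag{2.1}
$$
and the renormalizable potential for $Y$ alone is $\lambda(T-v^2)^2+\lambda_AA+(\mu{\cal D}+{\rm h.c.})$.

For $\lambda,\lambda_A>0$ and $|\mu|$ not too large, the minimum is $v\,{\rm diag}(0,0,1)$ [3]. Its zeros are protected by an unbroken $SU(2)_L\times SU(2)_R$. By the Georgi–Pais theorem [14], perturbative corrections cannot reduce the little group if all the tree-level massless scalars are Nambu–Goldstone bosons (NGB). This is the stability result of ref. [4]. It does not constrain theories in which other scalars complete the breaking, and we now turn to these.

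### 2.2 A bound for arbitrary scalar sectors

Let $\Phi$ stand for any set of additional scalars, and write
$$
V_\mu(Y,\Phi)=W(Y,\Phi)+\mu{\cal D}+\mu^*{\cal D}^* .\tag{2.2}
$$
The function $W$ is smooth and independent of $\mu$, but otherwise arbitrary. It may contain operators of any dimension.

Let $(Y,\Phi)$ and $(Y',\Phi')$ be global minima for two values $\mu$ and $\mu'$, with $Y$ and $Y'$ of rank at least two. We label them so that $y_2y_3\ge y_2'y_3'$, and define
$$
r=\frac{y_1}{y_2y_3}+\frac{y_1'}{y_2'y_3'} .\tag{2.3}
$$
Let $E$ be the outer product of the unit left and right singular vectors of $Y$ that belong to $y_1$. Let $M^2$ bound the curvature in this direction:
$$
V_\mu(Y+tE,\Phi)\le V_\mu(Y,\Phi)+M^2|t|^2\qquad{\rm for}\quad|t|\le t_0 ,\tag{2.4}
$$
where $t$ is complex, $t_0>0$ and $t_0\ge2r\,y_2y_3$. For hierarchical vacua this range can be taken very short, and $M^2$ is essentially the squared mass of the first-generation component of $Y$. We will now show that
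$$
|\mu-\mu'|\le2M^2\left(\frac{y_1}{y_2y_3}+\frac{y_1'}{y_2'y_3'}\right).\tag{2.5}
$$

The argument refines the standard variational proof that a ground-state energy is concave in a coupling. The determinant is exactly linear along $E$, since $\det(Y+tE)={\cal D}+te^{i\chi}y_2y_3$ for some phase $\chi$. Set $\Delta\mu=\mu'-\mu$. Because both minima are global,
$$
\begin{aligned}
V_\mu(Y,\Phi)+2\,{\rm Re}(\Delta\mu\,{\cal D}')&\le V_{\mu'}(Y',\Phi')\le V_{\mu'}(Y+tE,\Phi)\\
&\le V_\mu(Y,\Phi)+M^2|t|^2+2\,{\rm Re}\left[\Delta\mu\,({\cal D}+te^{i\chi}y_2y_3)\right].
\end{aligned}\tag{2.6}
$$
We choose the phase of $t$ so that $\Delta\mu\,te^{i\chi}$ is negative. Our labelling gives $|{\cal D}|+|{\cal D}'|\le r(y_2y_3)^2$, and hence
$$
2|\Delta\mu|\,|t|\,y_2y_3\le M^2|t|^2+2|\Delta\mu|\,r\,(y_2y_3)^2 .\tag{2.7}
$$
For $r>0$, taking $|t|=2r\,y_2y_3$ gives eq. (2.5). For $r=0$, taking $t\to0$ gives $\Delta\mu=0$.

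Now fix $W$, and consider all the values of $\mu$ whose ground state has $y_3\ge v$, $y_2>0$ and $y_1/y_2\le\delta$. If $M^2$ bounds the curvature at these vacua, any two such values satisfy
$$
|\mu-\mu'|\le4\,\delta\,\frac{M^2}{v} .\tag{2.8}
$$
In a potential without hierarchies the natural size of $\mu$ is $M^2/v$. For $\delta=m_u/m_c$, the allowed window is less than one percent of this. If the window is near the origin, $\mu$ is a small parameter. Otherwise it is tuned against the other couplings.

The solution of ref. [4] has $y_1/y_2\simeq|\mu|/(\lambda_Av)$ and $M^2\simeq\lambda_Av^2$. Comparing $\mu$ with $-\mu$ in that model shows that eq. (2.5) is optimal up to a factor of two.¹ The bound also applies to the potential of ref. [5], with $Y=Y_u$ and with $Y_d$ included in $\Phi$. A realistic global minimum of that potential must obey eq. (2.8), however large $\mu_u$ itself may be.

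Radiative corrections that do not depend on $\mu$ can be included in $W$. We make no general claim about those that do. The bound nevertheless suggests how to proceed: the Abelian factors of the flavour group, which were set aside in ref. [4], should be used to forbid ${\cal D}$.

¹ That model, with triplets $Z_{L,R}$, also admits the quartic invariant $Z_R^\dagger\,{\rm Adj}(Y)\,Z_L$, which is not listed in ref. [4]. It gives a tadpole to the smallest entry of $Y$, so their solution needs its coefficient to be small as well. Eq. (2.5) holds with or without it.

## 3 Symmetry breaking with an accidental rank-one vacuum

### 3.1 Fields and scalar potential

We take ${\cal G}_F=SU(3)_L\times SU(3)_R\times U(1)$, and add four triplets $L_a\sim(3,1)$ and three triplets $R_b\sim(1,3)$. The $U(1)$ charges are
$$
\begin{array}{c|cccc|ccc}
Y&L_1&L_2&L_3&L_4&R_1&R_2&R_3\\ \hline
1/3&1&0&4&6&0&5&9
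\end{array}\tag{3.1}
$$
All three generations of $\psi_L$ have charge $0$, and all three generations of $\psi_R$ have charge $-1/3$.

Let us list the invariants of dimension at most four. The triplets have integer charges, so the number of $Y$'s minus the number of $Y^\dagger$'s must be $0$ or $\pm3$. In the second case triality leaves only ${\cal D}$ and its conjugate, which are charged. The determinants of three distinct $L$'s, or of the three $R$'s, are also charged. Every invariant is therefore built from $T$, $A$ and
$$
L_a^\dagger L_b,\qquad R_a^\dagger R_b,\qquad L_a^\dagger YY^\dagger L_b,\qquad R_a^\dagger Y^\dagger YR_b .
$$
The charge differences among the $L$'s are $1,2,3,4,5,6$, and those among the $R$'s are $4,5,9$, each occurring once. The two lists share only $4$ and $5$. Up to conjugation there are thus exactly two non-Hermitian invariants:
$$
{\cal O}=(L_2^\dagger L_3)(R_3^\dagger R_2),\qquad{\cal O}'=(L_1^\dagger L_4)(R_2^\dagger R_1).\tag{3.2}
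$$

The remaining invariants are $A$, polynomials in the eight norms $N_I=(T,|L_a|^2,|R_b|^2)$, and one angular term for each pair of multiplets that share an $SU(3)$. We give $Y$ the label $0$, and choose the angular terms to be non-negative:
$$
\begin{aligned}
P_{03}&=T|L_3|^2-|Y^\dagger L_3|^2,&P_{0a}&=|Y^\dagger L_a|^2\quad(a=1,2,4),\\
\bar P_{03}&=T|R_3|^2-|YR_3|^2,&\bar P_{0b}&=|YR_b|^2\quad(b=1,2),\\
P_{24}&=|L_2|^2|L_4|^2-|L_2^\dagger L_4|^2 .
\end{aligned}\tag{3.3}
$$
For all the other pairs, $P_{ab}=|L_a^\dagger L_b|^2$ and $\bar P_{ab}=|R_a^\dagger R_b|^2$. From now on a bar marks a quantity of the $SU(3)_R$ sector. The most general renormalizable potential is then
$$
\begin{aligned}
V_0={}&\sum_{I,J}\lambda_{IJ}(N_I-n_I)(N_J-n_J)+\lambda_AA+\sum_{a<b}g_{ab}P_{ab}+\sum_{a<b}h_{ab}\bar P_{ab}\\
&+\left(\eta\,{\cal O}+\eta'{\cal O}'+{\rm h.c.}\right),
\end{aligned}\tag{3.4}
$$
where the eight mass parameters have been traded for $n_I=(v^2,u_a^2,w_b^2)$. We make $\eta$ and $\eta'$ real by rephasing $L_3$ and $L_1$.

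We work in the open region ${\cal P}$ where the matrix $\lambda_{IJ}$ is positive definite and
$$
v,\ u_a,\ w_b,\ \lambda_A,\ g_{ab},\ h_{ab}>0,\qquad\eta^2<g_{23}h_{23},\qquad\eta'^2<g_{14}h_{12}.\tag{3.5}
$$
None of these conditions requires a small ratio. The potential has a symmetry $\hat{\cal G}$ larger than ${\cal G}_F$. It is generated by $U(3)_L\times U(3)_R$, by the phase of $Y$, and by the rephasings of the triplets that leave ${\cal O}$ and ${\cal O}'$ invariant. Scalar loops respect $\hat{\cal G}$ exactly, and as in ref. [4] they are the only loops we consider.²

² The Yukawa operator can be generated by vector-like fermions in the $(3,1)$. These have no renormalizable couplings to the triplets and also respect $\hat{\cal G}$. Their one-loop potential depends on $Y$ only through $T$, $A$ and $|{\cal D}|^2$, so it gives no tadpole to the vanishing entries of a rank-one $Y$.

### 3.2 Tree-level vacuum and spectrum

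In ${\cal P}$, the $\eta$ term combines with $g_{23}P_{23}+h_{23}\bar P_{23}$ into a positive definite form in $L_2^\dagger L_3$ and $R_2^\dagger R_3$. The $\eta'$ term combines in the same way with $g_{14}P_{14}+h_{12}\bar P_{12}$. Hence $V_0\ge0$, with equality exactly when $N_I=n_I$ and $A=P_{ab}=\bar P_{ab}=0$.

This is the familiar alignment by positive quartic terms [15]. The vectors $L_{1,2,3}$ must be mutually orthogonal, and so must $R_{1,2,3}$. Moreover $L_4\propto L_2$ and $Y\propto L_3R_3^\dagger$. A common rephasing of $L_1$ and $L_4$ makes $L_2^\dagger L_4$ positive. Using $U(3)_L\times U(3)_R$ and the phase of $Y$, we can then bring any global minimum to the form
$$
Y=v\,{\rm diag}(0,0,1),\qquad L_i=u_ie_i,\qquad L_4=u_4e_2,\qquad R_i=w_ie_i ,\tag{3.6}
$$
where $e_{1,2,3}$ are the unit vectors along the three flavour axes.

This vacuum is invariant under any diagonal transformation $U_L=U_R$, followed by the rephasing of each triplet that restores its vev. That rephasing leaves ${\cal O}$ and ${\cal O}'$ unchanged, so the combination belongs to $\hat{\cal G}$. The resulting $U(1)^2$ keeps $\langle Y\rangle$ diagonal, and each triplet on its axis, to all orders. However, it acts trivially on $Y_{11}$ and $Y_{22}$. Their vanishing is an accident of the renormalizable potential.

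We now expand around eq. (3.6). The eight *longitudinal* fields, namely $Y_{33}$ and the component of each triplet along its axis, mix only among themselves. Their moduli are massive and their phases are NGB. The four fields $Y_{ij}$ with $i,j\le2$ do not mix at all, and have squared masses
$$
m_{ij}^2=\lambda_Av^2+\Delta_i+\bar\Delta_j ,\tag{3.7}
$$
where
$$
\Delta_1=g_{01}u_1^2+g_{03}u_3^2,\qquad\Delta_2=\sum_{a=2}^4g_{0a}u_a^2,\qquad\bar\Delta_j=h_{0j}w_j^2+h_{03}w_3^2 .
$$

Each of the remaining fields is a small rotation of one multiplet in a flavour plane $(ij)$, with $i<j$. If $L_a$ points along $j$, we write its $i$-th component as $u_a\theta_a$. If it points along $i$, we write its $j$-th component as $-u_a\theta_a^*$. The angles $\phi_b$ of the $R_b$ are defined in the same way. In the planes $(i3)$ we also set $Y_{i3}=v\theta_0$ and $Y_{3i}=v\phi_0^*$, with $u_0=w_0=v$.

Leaving aside $\eta$ and $\eta'$, the quadratic Euclidean action of the left angles in each plane is
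$$
\theta^\dagger{\cal H}\theta=p^2\sum_au_a^2|\theta_a|^2+\sum_{a<b}g_{ab}u_a^2u_b^2\,|\theta_a-\theta_b|^2 ,\tag{3.8}
$$
where the sums run over the multiplets pointing along $i$ or $j$. The right angles have the action $\phi^\dagger\bar{\cal H}\phi$, obtained by replacing $g,u$ with $h,w$. The only massless modes are rigid rotations. Thus every massless scalar is an NGB of $\hat{\cal G}$.

The operator ${\cal O}$ vanishes to second order at the vacuum. It adds the mixing term $\eta\,(d\cdot\theta)(\bar d\cdot\phi)^*+{\rm h.c.}$ in the plane $(23)$, and ${\cal O}'$ adds the same term with $\eta'$ in the plane $(12)$, where
$$
\begin{aligned}
(23):&\quad d\cdot\theta=u_2u_3(\theta_3-\theta_2),&\bar d\cdot\phi&=w_2w_3(\phi_3-\phi_2),\\
(12):&\quad d\cdot\theta=u_1u_4(\theta_4-\theta_1),&\bar d\cdot\phi&=w_1w_2(\phi_2-\phi_1).
\end{aligned}\tag{3.9}
$$
Inverting the quadratic form gives the left–right propagator in the plane $(23)$,
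$$
\langle\theta_a\phi_b^*\rangle=-\frac{\eta\,({\cal H}^{-1}d)_a\,(\bar{\cal H}^{-1}\bar d)_b}{1-\eta^2\,(d\cdot{\cal H}^{-1}d)\,(\bar d\cdot\bar{\cal H}^{-1}\bar d)} ,\tag{3.10}
$$
and the same expression with $\eta'$ in the plane $(12)$. The denominator is positive because the action is positive. There is no pole at $p^2=0$, because $d$ and $\bar d$ annihilate rigid rotations.

Nothing mixes left and right in the plane $(13)$. The propagator is therefore block diagonal, with blocks
$$
{\rm longitudinal},\quad Y_{11},\quad Y_{12},\quad Y_{21},\quad Y_{22},\quad(23),\quad(12),\quad(13)_L,\quad(13)_R .\tag{3.11}
$$
This explains the role of $L_4$. If ${\cal O}'$ contained $L_2$ instead, the operator $(L_1^\dagger L_3)(R_3^\dagger R_1)$ would be allowed, and it would join the last two blocks.

## 4 Sequential lifting

Write the effective potential as $V_0+\hbar V_1+\hbar^2V_2+\dots$, where $\hbar$ counts loops. We will show that throughout ${\cal P}$
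$$
\langle Y\rangle={\rm diag}\left(\hbar^2c_1+O(\hbar^3),\ \ \hbar\,c_2+O(\hbar^2),\ \ v+O(\hbar)\right),\tag{4.1}
$$
*and that $c_1c_2\ne0$ outside a closed subset of ${\cal P}$ of measure zero*. The little group is the same before and after the corrections, so there is no conflict with the Georgi–Pais theorem.

We start from
$$
\frac{\partial V_0}{\partial Y^*}=\rho\,Y-\lambda_AYY^\dagger Y+SY+Y\bar S,\qquad S=\sum_{a\neq3}g_{0a}L_aL_a^\dagger-g_{03}L_3L_3^\dagger ,\tag{4.2}
$$
where $\rho$ depends only on the norms and $\bar S$ is built like $S$ from the $h_{0b}$ and the $R_b$. For $i=1,2$, the part of the $ii$ entry that is linear in the fluctuations is $m_{ii}^2Y_{ii}$. The quadratic parts are
$$
Q_2=-\lambda_Av\,Y_{23}Y_{32}+S_{23}Y_{32}+Y_{23}\bar S_{32}+S_{21}Y_{12}+Y_{21}\bar S_{12}+\ell_2Y_{22},\tag{4.3}
$$
$$
Q_1=-\lambda_Av\,Y_{13}Y_{31}+S_{13}Y_{31}+Y_{13}\bar S_{31}+S_{12}Y_{21}+Y_{12}\bar S_{21}+\ell_1Y_{11}.\tag{4.4}
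$$
Here $\ell_{1,2}$ are linear in the longitudinal fields, and the off-diagonal entries of $S$ and $\bar S$ are taken to first order in the angles of the corresponding plane. In particular,
$$
S_{23}=-\sum_{a=2}^4g_{0a}u_a^2\theta_a,\qquad S_{12}=g_{02}u_2^2\theta_2+g_{04}u_4^2\theta_4-g_{01}u_1^2\theta_1 .\tag{4.5}
$$
The one-loop tadpole $\partial V_1/\partial Y_{ii}^*$ is the free-field expectation value $\langle Q_i\rangle$. The shift of $Y_{ii}$ at order $\hbar$ is thus $-\langle Q_i\rangle/m_{ii}^2$.

### 4.1 The second generation

Only the first three terms of $Q_2$ pair two fields of the same block. Let $G(p^2)=\langle\theta_0\phi_0^*\rangle$ in the plane $(23)$. Since $({\cal H}\theta)_0=v^2[(p^2+\Delta_2)\theta_0+S_{23}]$ and $d_0=0$, the linear field equation for $\theta_0$ gives
$$
\langle S_{23}\,\phi_0^*\rangle=-(p^2+\Delta_2)\,G .
$$
In the same way, $\langle\theta_0\,\bar S_{32}\rangle=-(p^2+\bar\Delta_2)\,G$. Writing $\int_p=\int d^4p/(2\pi)^4$ and adding the three terms, we find $\langle Q_2\rangle=-v\int_p(m_{22}^2+2p^2)\,G$. Therefore
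$$
c_2=v\int_p\left(1+\frac{2p^2}{m_{22}^2}\right)G(p^2).\tag{4.6}
$$
By eq. (3.10), $G$ is a rational function that is regular at $p^2=0$. It falls at least as $p^{-8}$, because $d_0=\bar d_0=0$. The integral converges.

To see that it is not identically zero, consider the following family of couplings. Set $g_{03}=g+\alpha$ and $g_{23}=g+\gamma$ with $\alpha,\gamma>0$, leave $g_{01}$ free, and set all the other $g_{ab}$ equal to $g$. Choose the $h_{ab}$ in the same way, with $h$ in place of $g$.

Summing the equations ${\cal H}\theta=d$ gives $\sum_au_a^2\theta_a=0$. With $z=p^2+g(v^2+u_2^2+u_3^2+u_4^2)$, the equations for $a=0,2,4$ then become
$$
z\theta_0=\alpha u_3^2(\theta_3-\theta_0),\qquad z\theta_2=\gamma u_3^2(\theta_3-\theta_2)-\frac{u_3}{u_2},\qquad\theta_4=0 .
$$
Their solution yields
$$
({\cal H}^{-1}d)_0=\frac{\alpha u_2u_3}{F},\qquad d\cdot{\cal H}^{-1}d=\frac BF ,\tag{4.7}
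$$
where
$$
B=(u_2^2+u_3^2)\,z+\alpha u_3^2(v^2+u_2^2+u_3^2),\qquad F=z\left[z+\alpha(v^2+u_3^2)\right]+\gamma B .
$$
The right sector is obtained by replacing $g,u$ with $h,w$ and dropping $u_4$. Both factors in the numerator of eq. (3.10) are positive. For $\eta\ne0$, $G$ therefore has a fixed sign and $c_2\ne0$.

As an illustration, take $v=1$ and choose values for which the denominators factorize:
$$
u_3=u_4=w_3=1,\quad u_2=w_2=2,\quad g=\tfrac27,\quad h=\tfrac13,\quad\alpha=2,\quad\gamma=\eta=1,\quad\lambda_A=\tfrac{13}{21}.
$$
In both sectors $z=p^2+2$, $F-B=z(z+4)$ and $F+B=(z+2)(z+12)$. Moreover $m_{22}^2=8$ and $G=-16/(F^2-B^2)$, so that
$$
\frac{c_2}{v}=-\frac1{4\pi^2}\int_0^\infty\frac{x\,dx}{(x+2)(x+6)(x+14)}=-\frac{7\ln7-9\ln3}{192\pi^2}\simeq-2.0\times10^{-3}.\tag{4.8}
$$
The couplings that enter lie between $2/7$ and $7/3$, and the vevs differ by at most a factor of two. The result has the order of magnitude of $m_c/m_t$.

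### 4.2 The first generation

Every term of $Q_1$ pairs fields from two different blocks of eq. (3.11). Hence $\langle Q_1\rangle=0$, and $Y_{11}$ vanishes at one loop for all values of the parameters.

At order $\hbar^2$ we must include both the two-loop tadpole and the effect of the one-loop shifts. Only $Y_{22}$ and the longitudinal fields are shifted at one loop, and $Q_1$ vanishes on these shifts. The block structure persists for arbitrary longitudinal backgrounds, so the longitudinal shifts do not change $\langle Q_1\rangle$ either.

A background $Y_{22}=y$, instead, adds $yQ_2^*+y^*Q_2$ to the quadratic action. This mixes $Y_{12}$ and $Y_{21}$ with the block $(12)$. It also adds to $Q_1$ terms that pair two different $Y_{ij}$ with $i,j\le2$, and these have zero expectation value at first order in $y$. The only nonzero contractions are those of $S_{12}Y_{21}+Y_{12}\bar S_{21}$ in $Q_1$ with $Y_{21}^*\bar S_{21}+S_{12}Y_{12}^*$ in $Q_2^*$. They give $\langle Q_1\rangle=\Pi\,y$, with
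$$
\Pi=-\int_p\langle S_{12}\bar S_{21}\rangle\left(\frac1{p^2+m_{12}^2}+\frac1{p^2+m_{21}^2}\right).\tag{4.9}
$$
The correlator follows from eqs. (3.10) and (4.5). It falls as $p^{-4}$, so the integral converges. The stationarity condition at order $\hbar^2$ then gives
$$
c_1=-\frac{\Pi\,c_2+\tau}{m_{11}^2},\qquad\tau=\frac{\partial V_2}{\partial Y_{11}^*},\tag{4.10}
$$
where $\tau$ is evaluated at the tree-level vacuum. This establishes the form of eq. (4.1).

We still have to exclude an identical cancellation between the two terms in eq. (4.10). This can be done without evaluating $\tau$. Enlarge ${\cal P}$ to a region ${\cal P}'$ by replacing the condition $\lambda_A>0$ with $m_{ij}^2>0$ for all $i,j\le2$. The coupling $\lambda_A$ enters the spectrum only through eq. (3.7). Thus eq. (3.6) remains a local minimum in ${\cal P}'$, with the same massless states. The region is connected, because the other parameters range over a convex set and $\lambda_A$ is only bounded below by a continuous function of them.

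The Appendix proves two properties of $\tau$. It is finite and real analytic on ${\cal P}'$. It also contains no $Y_{22}$ propagator, and so stays bounded when $m_{22}^2\to0$ with the other masses positive. The integrals (4.6) and (4.9) are analytic as well, so $c_1$ and $c_2$ are real analytic on ${\cal P}'$.

Now take the family of Section 4.1 with $\eta\eta'\ne0$. Choose $g_{01}$ and $h_{01}$, which do not enter $G$, so that $\Delta_1>\Delta_2$ and $\bar\Delta_1>\bar\Delta_2$. In the plane $(12)$ the couplings in eq. (3.8) are all equal, and eq. (3.10) gives
$$
\langle S_{12}\bar S_{21}\rangle=-\frac{\eta'}{{\cal N}(p^2)}\ \frac{u_1u_4\,(g_{01}+g)}{p^2+g(u_1^2+u_2^2+u_4^2)}\ \frac{w_1w_2\,(h_{01}+h)}{p^2+h(w_1^2+w_2^2)} ,\tag{4.11}
$$
where ${\cal N}>0$ is the denominator of eq. (3.10). This expression has a fixed sign.

Lower $\lambda_A$ until $m_{22}^2\to0^+$. The other three $m_{ij}^2$ stay positive, $\Pi$ tends to a nonzero limit, and $\tau$ stays bounded. On the other hand, eq. (4.6) gives
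$$
m_{22}^2\,c_2\ \to\ 2v\int_pp^2\,G\ne0 .
$$
Hence $c_1$ diverges in this limit, and cannot vanish identically.

The zeros of a nonzero real analytic function on a connected open set form a closed set of measure zero. We conclude that $c_1c_2\ne0$ for generic parameters in ${\cal P}'$, and in particular in ${\cal P}$. The limit $m_{22}^2\to0$ serves only to prove this, and the model does not have to be near it.

If all the quartic couplings are multiplied by a factor $\lambda$ at fixed tree-level vevs, then $c_2\propto\lambda$ and $c_1\propto\lambda^2$. Eq. (4.1) is thus the pattern $v\,{\rm diag}(\epsilon^2,\epsilon,1)$ with $\epsilon\sim\lambda/16\pi^2$, up to functions of the ratios of parameters.

## 5 Generalization

The stability result of ref. [4] covers operators of higher dimension as well as loops. In our model these operators also lift the zeros in sequence, provided that the physics at their scale $\bar\Lambda$ respects $\hat{\cal G}$.

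The unbroken $U(1)^2$ lets us restrict the potential to diagonal $Y$ and to triplets on their axes. In an invariant monomial, the net powers of the triplets must be those of ${\cal O}^k{\cal O}'^{k'}$ for some integers $k$ and $k'$. The diagonal subgroup of $U(3)_L\times U(3)_R$ then fixes the net powers of $(Y_{11},Y_{22},Y_{33})$ to be $(k',\,k-k',\,-k)$.

A tadpole for $Y_{22}$ has $(k,k')=(1,0)$ and requires dimension six. A term $Y_{11}Y_{22}^*$ has $(k,k')=(0,1)$ and also requires dimension six. A tadpole for $Y_{11}$ has $(k,k')=(1,1)$ and requires dimension eight. All other terms linear in $Y_{11}$ are of higher order. The leading terms are represented by
$$
\begin{aligned}
-\Delta V={}&\frac{\kappa}{\bar\Lambda^2}(L_2^\dagger YR_2)(R_3^\dagger Y^\dagger L_3)+\frac{\kappa'}{\bar\Lambda^2}(L_1^\dagger YR_1)(R_2^\dagger Y^\dagger L_4)\\
&+\frac{\kappa''}{\bar\Lambda^4}(L_1^\dagger YR_1)(R_3^\dagger Y^\dagger L_3)(L_2^\dagger L_4)+{\rm h.c.}
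\end{aligned}\tag{5.1}
$$
Minimizing $V_0+\Delta V$ to leading order gives
$$
\langle Y_{22}\rangle=\frac{\kappa^*\,v\,u_2u_3w_2w_3}{\bar\Lambda^2m_{22}^2},\qquad
\langle Y_{11}\rangle=\frac{u_1u_4w_1}{\bar\Lambda^2m_{11}^2}\left(\kappa'^*w_2\langle Y_{22}\rangle+\frac{\kappa''^*\,v\,u_2u_3w_3}{\bar\Lambda^2}\right).\tag{5.2}
$$
The pattern is again ${\rm diag}(\epsilon^2,\epsilon,1)$, now with $\epsilon\sim v^2/\bar\Lambda^2$. This version does use a ratio of scales, as do the models of refs. [7, 8]. For $v/\bar\Lambda\sim0.2$ it gives steps of a few percent, comparable to those of the down-type quarks.

## 6 Conclusions

Ref. [4] established that the rank-one vacuum of a single Yukawa field is perturbatively stable, and obtained a hierarchy from additional scalars with two small couplings. We have shown that a cost of this kind is unavoidable in any classical potential that allows $\det Y$. By eq. (2.8), its coefficient must be fixed to an accuracy proportional to $y_1/y_2$, whatever the scalar content.

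A generation-blind $U(1)$ forbids that term and makes a radiative hierarchy possible. In the potential (3.4) the triplets complete the symmetry breaking at tree level, while $Y$ keeps rank one by accident. The second eigenvalue appears at one loop and the first at two loops. This holds for the most general renormalizable potential and for almost every point of an open region of parameters. The symmetry breaking has to be complete at tree level, but the hierarchy can come entirely from the loop expansion.

Several questions remain open. We have shown that $c_1$ is finite and generically nonzero, but a numerical value for $m_u/m_c$ requires the two-loop integral $\tau$, which we have not evaluated. Like ref. [4], we have treated one type of fermion, so quark mixing and CP violation are not addressed. We also do not claim that seven triplets is the minimal field content. Finally, if the symmetry is global, its NGB have flavour-changing couplings and require a high breaking scale. The radiative hierarchy places no restriction on that scale, since $c_1/v$ and $c_2/v$ depend only on dimensionless quantities.

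## A The two-loop tadpole

We use canonically normalized real fields. Let $V_{ABC}$ and $V_{ABCD}$ be the derivatives of $V_0$, and let ${\cal K}(p)=(p^2+V_0'')^{-1}$. Up to counterterm graphs, the two-loop potential is [16]
$$
V_2=\frac18V_{ABCD}\int_p{\cal K}_{AB}\int_q{\cal K}_{CD}-\frac1{12}V_{ABC}V_{A'B'C'}\int_p\int_q{\cal K}_{AA'}(p)\,{\cal K}_{BB'}(q)\,{\cal K}_{CC'}(p+q).\tag{A.1}
$$
The derivative with respect to $Y_{11}^*$ acts on a cubic vertex or on a propagator. The first case gives a sunset graph with the external leg on a quartic vertex. The second gives $\langle Q_1\rangle$ with one insertion of the one-particle-irreducible one-loop self-energy $\Sigma$. By eq. (4.4), $\Sigma$ must connect one of the following pairs of blocks:
$$
\{(13)_L,(13)_R\},\qquad\{(12),Y_{21}\},\qquad\{(12),Y_{12}\},\qquad\{{\rm longitudinal},Y_{11}\}.\tag{A.2}
$$
The properties used in Section 4.2 follow in four steps.

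(i) *There is no $Y_{22}$ propagator.* By eq. (4.3), the other two legs of a cubic vertex with a $Y_{22}$ leg form one of the pairs
$$
\{(23),(23)\},\qquad\{(12),Y_{12}\},\qquad\{(12),Y_{21}\},\qquad\{{\rm longitudinal},Y_{22}\}.\tag{A.3}
$$
Suppose that $\Sigma$ is a bubble with one $Y_{22}$ line and a second line in a block $X$. Both of its outer legs must then be paired with $X$ in eq. (A.3). They can lie in different blocks only if they are $Y_{12}$ and $Y_{21}$, and this pair does not occur in eq. (A.2).

Suppose instead that $\Sigma$ is a $Y_{22}$ loop closed on a quartic vertex. By eq. (4.2), $\partial^2V_0/\partial Y_{22}\partial Y_{22}^*$ is a constant plus a combination of squared moduli of field components. Such a loop cannot connect different blocks.

Finally, consider the sunset graph. The quartic vertices that contain $Y_{11}^*$ and a $Y_{22}$ leg are $Y_{11}^*Y_{22}^*Y_{12}Y_{21}$ and $|Y_{11}|^2|Y_{22}|^2$. Their remaining legs, $\{Y_{12},Y_{21}\}$ and $\{Y_{11},Y_{22}\}$, do not occur in eq. (A.3), so the graph cannot be closed.

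(ii) *There is no infrared divergence.* In these graphs a divergence requires two massless propagators with the same momentum, which is the familiar problem of NGB loops [17]. In eq. (A.2) this can happen only for the first pair, and it gives a term proportional to $\int_p\Sigma_{LR}(p^2)/p^4$. Here $\Sigma_{LR}$ connects the NGB directions ${\cal T}_L\varphi_0$ and ${\cal T}_R\varphi_0$, where $\varphi_0$ is the vacuum (3.6) and ${\cal T}_{L,R}$ generate rotations in the plane $(13)$. Differentiating the invariance condition of $V_1$ gives
$$
\Sigma_{LR}(0)=V_1''({\cal T}_L\varphi_0,{\cal T}_R\varphi_0)=-V_1'\cdot{\cal T}_L{\cal T}_R\,\varphi_0 .\tag{A.4}
$$
The only nonzero component of ${\cal T}_L{\cal T}_R\,\varphi_0$ is along $Y_{11}$. Since $\langle Q_1\rangle=0$, we have $\Sigma_{LR}(0)=0$. The invariance of $V_0$ also forbids a cubic vertex with three NGB, so every bubble in $\Sigma_{LR}$ has a massive line. Hence $\Sigma_{LR}=O(p^2)$, and the integral converges at small $p$.

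(iii) *There is no ultraviolet divergence.* The counterterms have the form of the kinetic terms and of $V_0$, because eq. (3.4) is the most general potential. At $\varphi_0$ they have no term linear in $Y_{11}$, and they do not connect different blocks. Their contribution to $Q_1$ has the form (4.4), whose expectation value vanishes. No counterterm therefore contributes to $\tau$, and by renormalizability the sum of the graphs is finite.

(iv) *The dependence on the parameters is analytic.* On ${\cal P}'$ the mass matrix is analytic and has constant rank. The propagator is thus an analytic NGB projector divided by $p^2$, plus a massive part. In a small complex neighbourhood of any parameter point, the poles of the massive part stay away from $p^2\ge0$. The ultraviolet subtractions of the individual graphs are analytic in the parameters, and the cancellation in eq. (A.4) holds identically. The subtracted integrals then converge uniformly in that neighbourhood, so $\tau$ is analytic. By step (i), the same argument applies at $m_{22}^2=0$ as long as the other massive states remain massive. In particular, $\tau$ is bounded in that limit.
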